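\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{thmS}{Theorem S}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\HH{{\mathcal H}}
\def\mmu{\widehat\mu}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\re{\text{\rm Re}\,}

\begin{document}

\title{Non-sequential weak supercyclicity via Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shkarin proved that the unit circle carries a probability measure
$\mu$ whose Fourier coefficients tend to zero and for which
multiplication by $z$ is weakly supercyclic on $L_2(\mu)$. As a
consequence, a unitary operator can be weakly supercyclic without
being weakly sequentially supercyclic. We give a short self-contained
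proof, in which $\mu$ is an explicit Riesz product with polynomial
coefficients and weak density follows from one algebraic identity and
Bessel's inequality. A variant of the construction shows that the
Fourier coefficients can be kept below any non-increasing positive
sequence that is not square summable. This answers a question of
Shkarin for monotone rates of decay.
\end{abstract}

\section{Introduction}

We write $\N$ for the positive integers, $\N_0$ for the non-negative
integers, $\T$ for the unit circle in $\C$ and $m$ for the normalized
Lebesgue measure on $\T$. A finite Borel measure $\mu$ on $\T$ has
Fourier coefficients $\mmu(l)=\int z^l\,d\mu$, $l\in\Z$. The {\it
frequencies} of a trigonometric polynomial $u=\sum u_lz^l$ are the
integers $l$ with $u_l\neq0$, and $\deg u$ is the largest of their
absolute values, with $\deg 0=0$.

A vector $x$ of a complex Banach space is {\it weakly supercyclic} for
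a bounded linear operator $T$ if the set
$$
O_{\rm pr}(T,x)=\{\lambda T^nx:\lambda\in\C,\ n\in\N_0\},
$$
called its projective orbit, is weakly dense. The vector is {\it weakly
sequentially supercyclic} if the only weakly sequentially closed set
containing $O_{\rm pr}(T,x)$ is the whole space. The same names are
given to operators that have such vectors. Accounts of these notions
can be found in \cite[Chapter~10]{book} and \cite{kub}.

We are concerned with the unitary operator
$$
M:L_2(\mu)\to L_2(\mu),\qquad Mf(z)=zf(z),
$$
where $\mu$ is a Borel probability measure on $\T$. By a result of
Ansari and Bourdon \cite{ab}, an isometry of an infinite dimensional
Banach space has no norm dense projective orbit. Bayart and Matheron
\cite{bm} found that $M$ is nevertheless weakly supercyclic if $\mu$ is
continuous and is carried by a Kronecker set. They asked whether weak
supercyclicity of $M$ is compatible with $\mmu(l)\to0$, and Shkarin
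\cite[Theorem~1.2]{sh} showed that it is.

\begin{thmS}
For some Borel probability measure $\mu$ on $\T$ with $\mmu(l)\to0$ as
$|l|\to\infty$, the operator $M$ is weakly supercyclic on $L_2(\mu)$.
\end{thmS}

Shkarin reduces the theorem to the following task: given small
continuous functions $f_n$, find $\mu$ with $\mmu(l)\to0$ and integers
$k_n$ such that the functions $z^{k_n}-f_n$ are almost orthogonal in
$L_2(\mu)$. This task is the hard part of his proof
\cite[Lemmas~4.1--4.4]{sh}. It is carried out by an induction that
maintains nine conditions. Each step passes from an absolutely
continuous measure to a measure on a finite independent set, applies
Kronecker's theorem and passes back.

We keep the reduction and replace the construction by a formula. If
the $f_n$ are trigonometric polynomials, the Riesz product that has
these {\it functions} as its coefficients makes the $z^{k_n}-f_n$
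exactly orthogonal, so that there are no errors to control.

Fix a sequence $\{h_j\}_{j\in\N_0}$ of trigonometric polynomials with
$\deg h_j\leq j$ that forms a dense subset of the ball
$$
U=\{h\in C(\T):\|h\|_\infty\leq1/2\}.
$$
Any dense sequence of trigonometric polynomials in $U$ meets the degree
condition once enough zero terms are inserted. For $n\in\N$, let
$\nu(n)$ be the exponent of $2$ in the prime factorization of $n$.
Theorem~S is contained in the next statement.

\begin{theorem}\label{main}
The partial products of
$$
\prod_{n=1}^\infty\Bigl(1+\frac2{\sqrt n}\,
\re\bigl(z^{-5^n}h_{\nu(n)}(z)\bigr)\Bigr),
$$
taken as densities with respect to $m$, converge weak$^*$ to a Borel
probability measure $\mu$. It satisfies $\mmu(l)=O((\log|l|)^{-1/2})$ as
$|l|\to\infty$, and the constant function $1$ is a weakly supercyclic
vector for $M$ on $L_2(\mu)$.
\end{theorem}

We also recover the consequence drawn in \cite[Corollary~1.3]{sh}.

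\begin{corollary}\label{cor}
For the measure of Theorem~$\ref{main}$, the unitary operator $M$ is
weakly supercyclic but not weakly sequentially supercyclic.
\end{corollary}

The construction in \cite{sh} comes with no rate of decay. The decay
cannot be too fast: if $\sum|\mmu(l)|^2<\infty$, then $\mu$ is
absolutely continuous, whereas $M$ can be weakly supercyclic only for
singular $\mu$, see \cite{bm} or \cite[Section~6.1]{sh}. Shkarin
\cite[Question~6.7]{sh} asked the following.

\begin{question}\label{q}
Is weak supercyclicity of $M$ ruled out by some rate of decay of $\mmu$
that falls short of square summability?
\end{question}

Our method gives a negative answer for all monotone rates.

\begin{theorem}\label{rate}
Let $\phi:\N\to(0,\infty)$ be non-increasing with
$\sum\phi(l)^2=\infty$. Then there is a Borel probability measure $\mu$
on $\T$ such that $|\mmu(l)|\leq\phi(|l|)$ for all $l\neq0$ and $M$ is
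weakly supercyclic on $L_2(\mu)$.
\end{theorem}

Section~2 contains the complete proofs of Theorem~\ref{main}, hence of
Theorem~S, and of Corollary~\ref{cor}. Theorem~\ref{rate} is a
supplement and is proved in Section~3. Section~4 consists of a few
remarks.

\section{Riesz products: proof of Theorem~\ref{main}}

\subsection{Weak closures and orthogonality}

The first lemma is a form of Shkarin's test for membership in a weak
closure, see \cite[Section~2.2]{sh} and \cite[Section~4]{sh2}.

\begin{lemma}\label{weak}
Let $\HH$ be a Hilbert space, $h\in\HH$, $\{x_i\}$ be a countable family
in $\HH$ and $c_i$ be non-zero scalars with $\sum|c_i|^2=\infty$. If
$\sum|\langle x_i-c_ih,y\rangle|^2<\infty$ for every $y\in\HH$, then $h$
lies in the weak closure of the set $\{x_i/c_i\}$.
\end{lemma}

\begin{proof}
Otherwise there are $y_1,\dots,y_r\in\HH$ such that
$\sum_{s=1}^r|\langle x_i/c_i-h,y_s\rangle|^2\geq1$ for every $i$.
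Multiplying by $|c_i|^2$ and summing over $i$, we get
$\sum|c_i|^2<\infty$, a contradiction.
\end{proof}

The second lemma is classical when the $f_n$ are constants. The measure
is then an ordinary Riesz product \cite{riesz}, and the orthogonality in
(b) is the standard tool for proving that two such products are mutually
singular, see Peyri\`ere \cite{pey} and also Brown and Moran \cite{brm}.

\begin{lemma}\label{prod}
Let $f_n$, $n\in\N$, be trigonometric polynomials with
$\deg f_n\leq5^{n-1}$ and $\|f_n\|_\infty\leq1/2$. Put
$$
P_0=1,\qquad
P_n=P_{n-1}\bigl(1+\overline{f_n}z^{5^n}+f_nz^{-5^n}\bigr).
$$
Then the measures $P_n\,dm$ converge weak$^*$ to a probability measure
$\mu$, and
\begin{itemize}\itemsep=-2pt
\item[{\rm(a)}] $|\mmu(l)|\leq\|f_n\|_\infty$ whenever
$5^n/2<|l|<5^{n+1}/2$;
\item[{\rm(b)}] the functions $g_n=z^{5^n}-f_n$ are pairwise orthogonal
in $L_2(\mu)$.
\end{itemize}
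\end{lemma}

\begin{proof}
We have $P_n\geq0$ and
$\deg P_n\leq\sum_{j=1}^n(5^j+5^{j-1})<\frac32\cdot5^n$. Hence
$\deg(f_nP_{n-1})<5^n/2$, and on the right-hand side of
\begin{equation}\label{diff}
P_n-P_{n-1}=z^{5^n}\overline{f_n}P_{n-1}+z^{-5^n}f_nP_{n-1}
\end{equation}
the first term has all its frequencies above $5^n/2$ and the second has
all its frequencies below $-5^n/2$. Therefore each $P_n\,dm$ is a
probability measure, and $\int uP_n\,dm$ is eventually constant for each
trigonometric polynomial $u$. Since such $u$ are dense in $C(\T)$, the
measures converge weak$^*$ to a probability measure $\mu$, and
\begin{equation}\label{stab}
\int u\,d\mu=\int uP_n\,dm\quad\text{if}\ \ \deg u<5^{n+1}/2.
\end{equation}

(a) By (\ref{stab}) and the inequality $\deg P_{n-1}<|l|$, we have
$\mmu(l)=\int z^l(P_n-P_{n-1})\,dm$. At most one of the two terms on the
right of (\ref{diff}) contributes to this integral. Thus
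$|\mmu(l)|\leq\int|f_n|P_{n-1}\,dm\leq\|f_n\|_\infty$.

(b) Let $j<n$ and write $w=z^{5^n}$, $f=f_n$. In the product
$$
(w-f)(1+\overline fw+fw^{-1})=(1-|f|^2)w+\overline fw^2-f^2w^{-1}
$$
the terms free of $w$ cancel. Since
$\deg(g_n\overline{g_j})\leq5^n+5^{n-1}<5^{n+1}/2$, formula (\ref{stab})
gives
$$
\int g_n\overline{g_j}\,d\mu=
\int\bigl((1-|f|^2)w+\overline fw^2-f^2w^{-1}\bigr)\,
\overline{g_j}P_{n-1}\,dm.
$$
Here each of $w$, $w^2$ and $w^{-1}$ is multiplied by a trigonometric
polynomial of degree at most $(2+1+\frac32)5^{n-1}<5^n$. So the integral
is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $f_n=n^{-1/2}h_{\nu(n)}$. Then $\deg f_n\leq\nu(n)<n\leq5^{n-1}$ and
$\|f_n\|_\infty\leq\frac12n^{-1/2}$. Lemma~\ref{prod} provides the
measure $\mu$, and (a) shows that $\mmu(l)=O((\log|l|)^{-1/2})$.

The functions $g_n$ are orthogonal by (b) and satisfy $|g_n|\leq2$. By
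Bessel's inequality,
$$
\sum_{n=1}^\infty
\bigl|\langle z^{5^n}-n^{-1/2}h_{\nu(n)},y\rangle\bigr|^2
\leq4\|y\|^2\quad\text{for every}\ \ y\in L_2(\mu).
$$
For each $j\in\N_0$, the set $\{n:\nu(n)=j\}$ is an infinite arithmetic
progression, so the sum of $1/n$ over it diverges. By Lemma~\ref{weak},
$h_j$ lies in the weak closure of
$\{\sqrt n\,z^{5^n}:\nu(n)=j\}\subset O_{\rm pr}(M,1)$. The weak closure
of $O_{\rm pr}(M,1)$ is norm closed and invariant under multiplication
by scalars. Since it contains every $h_j$, it contains $C(\T)$ and
therefore equals $L_2(\mu)$. \qed

\subsection{Proof of Corollary~\ref{cor}}

We argue as in \cite[Proposition~1.1 and Theorem~2.1]{sh}. Since
$\mmu(l)\to0$, we have $\langle M^nf,g\rangle\to0$ for trigonometric
polynomials $f,g$, and hence for all $f,g\in L_2(\mu)$, because
$\|M^n\|=1$. Let $f\neq0$ and let a sequence $\lambda_iM^{n_i}f$ converge
weakly to $y$. The sequence is bounded and $M$ is an isometry, so the
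$\lambda_i$ are bounded. Along a subsequence, $\lambda_i$ converges and
$n_i$ either equals a constant $n$ or tends to infinity. In the first
case $y$ is a multiple of $M^nf$, and in the second $y=0$. Thus every
projective orbit is weakly sequentially closed. A projective orbit is
covered by countably many one-dimensional subspaces, so it cannot fill
$L_2(\mu)$, which contains the non-zero orthogonal vectors $g_1,g_2$.
Hence $M$ is not weakly sequentially supercyclic. It is weakly
supercyclic by Theorem~\ref{main}. \qed

\section{The rate of decay: proof of Theorem~\ref{rate}}

To obtain smaller Fourier coefficients, we replace the monomial in each
factor of the product by a bounded polynomial with many small
coefficients. This is a familiar device for generalized Riesz products.
For instance, Ohrysko and Wojciechowski \cite{ow} use Rudin--Shapiro
polynomials in this way.

\subsection{Polynomials with small coefficients}

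The idea of the next lemma, to spread Fourier coefficients by a rapidly
oscillating phase, comes from the work of Iva\v sev-Musatov \cite{im} on
singular measures, see also K\"orner \cite{kor}.

\begin{lemma}\label{flat}
There is $\delta>0$ with the following property. For every
non-increasing $\psi:\N\to(0,\infty)$ with $\sum\psi(k)^2=\infty$ there
is a polynomial $Q(z)=\sum_{k\geq1}c_kz^k$ such that
$\|Q\|_\infty\leq1$, $\sum|c_k|^2\geq\delta$ and $|c_k|\leq\psi(k)$ for
all $k$.
\end{lemma}

\begin{proof}
Fix a non-zero smooth function $\chi:\R\to[0,1/2]$ with support in
$(1,2)$, and for $\lambda>0$ and $\xi\in\R$ let
$$
J(\lambda,\xi)=\int_\R\chi(s)e^{2\pi i(\lambda s^2-\xi s)}\,ds.
$$
There is a constant $C$, depending only on $\chi$, such that
\begin{align}
|J(\lambda,\xi)|&\leq C\lambda^{-1/2}&&\text{for all $\xi$},\label{j1}\\
|J(\lambda,\xi)|&\leq C(\lambda+|\xi|)^{-2}&&\text{for
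$\xi\notin[\lambda,5\lambda)$}.\label{j2}
\end{align}
Indeed, completing the square and using the boundedness of the Fresnel
integrals, we see that the integral of the exponential over any interval
is $O(\lambda^{-1/2})$. One integration by parts then gives (\ref{j1}).
If $\xi\notin[\lambda,5\lambda)$, the first derivative of
$\lambda s^2-\xi s$ has absolute value at least $(\lambda+|\xi|)/6$ on
$[1,2]$, while the second derivative is $2\lambda$. Two integrations by
parts give (\ref{j2}).

Put $a_j=\min\{1/2,\,C^{-2}5^j\psi(5^{j+1})^2\}$. By Cauchy's
condensation test, $\sum a_j=\infty$, and the terms with $a_j<2^{-j}$
have a finite sum. So for any $j_0\in\N$ there is a finite set $E$ of
integers $j\geq j_0$ such that $a_j\geq2^{-j}$ for $j\in E$ and
$1/2\leq\sum_{j\in E}a_j\leq1$. Choose $t_j\in\R$ so that the intervals
$(t_j+a_j,t_j+2a_j)$, $j\in E$, are disjoint and lie in $(0,1)$. Define
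smooth functions on $\T$ by
$$
q_j(e^{2\pi it})=\chi(s)e^{2\pi i5^ja_js^2},\quad\text{where}\ \
s=(t-t_j)/a_j,\ \ 0\leq t<1.
$$
Their supports are disjoint, so $q=\sum_{j\in E}q_j$ satisfies
$\|q\|_\infty\leq1/2$ and $\int|q|^2dm\geq\frac12\int_\R\chi^2$.

Write $q_j=\sum_{k\in\Z}b_{j,k}z^k$. Then
$|b_{j,k}|=a_j|J(5^ja_j,ka_j)|$. For $5^j\leq k<5^{j+1}$, estimate
(\ref{j1}) gives
$$
|b_{j,k}|\leq C(5^{-j}a_j)^{1/2}\leq\psi(5^{j+1})\leq\psi(k).
$$
By (\ref{j2}), the sum of $|b_{j,k}|$ over all other $k$ is at most
$Ca_j^{-1}\sum_{k\in\Z}(5^j+|k|)^{-2}\leq3C(2/5)^j$. Hence the polynomial
$$
Q=\sum_{j\in E}\ \sum_{5^j\leq k<5^{j+1}}b_{j,k}z^k
$$
satisfies $\|Q-q\|_\infty\leq5C(2/5)^{j_0}$. For large $j_0$ it has the
required properties with $\delta=\frac14\int_\R\chi^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{rate}}

Write $p_n=h_{\nu(n)}$, so that each $h_j$ occurs infinitely often among
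the $p_n$. Starting from $P_0=1$ and $d_0=0$, we define trigonometric
polynomials $P_n$ and $g_{n,k}$ recursively. At step $n$, take an integer
$d_n>d_{n-1}$ that bounds the degrees of $p_n$, of $P_{n-1}$ and of the
finitely many $g_{j,k}$ with $j<n$. Let $N_n=5d_n$. Since $\phi$ is
monotone, Lemma~\ref{flat} applies to $\psi(k)=\phi(2N_nk)$. It gives
$Q_n=\sum_{k\in E_n}c_{n,k}z^k$, where $E_n\subset\N$ is finite and
$c_{n,k}\neq0$. Put
$$
P_n=P_{n-1}\bigl(1+2\,\re\bigl(p_n(z)Q_n(z^{-N_n})\bigr)\bigr),\qquad
g_{n,k}=z^{kN_n}-c_{n,k}p_n\quad(k\in E_n).
$$
Then $0\leq P_n\leq2P_{n-1}$ and
\begin{equation}\label{diff2}
P_n=P_{n-1}+\sum_{k\in E_n}c_{n,k}z^{-kN_n}p_nP_{n-1}
+\sum_{k\in E_n}\overline{c_{n,k}}\,z^{kN_n}\overline{p_n}P_{n-1}.
\end{equation}
The frequencies of the summands in the two sums lie within $2d_n$ of
$-kN_n$ and $kN_n$ respectively. These ranges are pairwise disjoint and
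miss $(-3d_n,3d_n)$, which contains the frequencies of $P_{n-1}$. As in
Lemma~\ref{prod}, the $P_n\,dm$ are probability measures, they converge
weak$^*$ to a probability measure $\mu$, and
\begin{equation}\label{stab2}
\int u\,d\mu=\int uP_n\,dm\quad\text{if}\ \ \deg u<3d_{n+1},\ \
n\in\N_0.
\end{equation}
Each non-zero $\mmu(l)$ with $l\neq0$ comes from a single summand, and
the indices $n,k$ of that summand satisfy
$|l|\leq kN_n+2d_n\leq2N_nk$. Therefore
$|\mmu(l)|\leq|c_{n,k}|\leq\phi(2N_nk)\leq\phi(|l|)$.

Let $k\in E_n$ and $\deg u\leq d_n$. Since $kN_n\leq d_{n+1}$ and
$3d_n<N_n$, formulas (\ref{diff2}) and (\ref{stab2}) give
$$
\int z^{kN_n}u\,d\mu=\int z^{kN_n}uP_n\,dm
=c_{n,k}\int p_nuP_{n-1}\,dm=c_{n,k}\int p_nu\,d\mu.
$$
Thus $g_{n,k}$ is orthogonal in $L_2(\mu)$ to all trigonometric
polynomials of degree at most $d_n$. These include $p_n$ and all
$g_{j,k}$ with $j<n$.

For any scalars $\alpha_k$, $k\in E_n$, the function
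$v=\sum\alpha_kz^{kN_n}$ differs from $\sum\alpha_kg_{n,k}$ by a multiple
of $p_n$. By the Pythagorean theorem, (\ref{stab2}) and the inequality
$\deg P_{n-1}<N_n$,
$$
\Bigl\|\sum\alpha_kg_{n,k}\Bigr\|^2\leq\int|v|^2\,d\mu
=\int|v|^2P_n\,dm\leq2\int|v|^2P_{n-1}\,dm=2\sum|\alpha_k|^2.
$$
Such sums are orthogonal for different $n$, so
$\{\alpha_{n,k}\}\mapsto\sum\alpha_{n,k}g_{n,k}$ defines an operator from
$\ell_2$ to $L_2(\mu)$ of norm at most $\sqrt2$. Passing to the adjoint,
we obtain $\sum_{n,k}|\langle g_{n,k},y\rangle|^2\leq2\|y\|^2$ for every
$y\in L_2(\mu)$.

Finally, $\sum_k|c_{n,k}|^2\geq\delta$ for every $n$. So for each $j$,
Lemma~\ref{weak} applies to the family of pairs $(n,k)$ with $\nu(n)=j$
and shows that $h_j$ lies in the weak closure of $O_{\rm pr}(M,1)$. As in
the proof of Theorem~\ref{main}, this closure is $L_2(\mu)$. \qed

\section{Concluding remarks and open problems}

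The exponents in \cite{sh} are supplied by Kronecker's theorem in the
course of the induction, whereas here they can be prescribed. The proof
of Lemma~\ref{prod} works with $5^n$ replaced by any integers $k_n$ such
that $k_1\geq5$ and $k_{n+1}\geq5k_n$, the degree condition becoming
$\deg f_n\leq k_n/5$. Consequently, for every infinite set $A\subset\N$
there is a probability measure $\mu$ with $\mmu(l)\to0$ for which
$\{\lambda z^k:\lambda\in\C,\ k\in A\}$ is weakly dense in $L_2(\mu)$.

Shkarin \cite[Question~6.8]{sh} also asked whether the measure in
Theorem~S can be an infinite convolution of discrete measures, or
self-similar. Our measures are infinite pointwise products, and the
arguments above do not decide this question.

\end{document}
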